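# Consistent Lotteries on a Fixed Agenda: Bilinear Scoring and the Uniqueness of Maximal Lotteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith and Young showed that consistency across electorates singles out the scoring rules among neutral voting rules. We prove a corresponding theorem for rules that return lotteries. Fix at least four alternatives, let profiles be real-valued distributions over rankings, and consider neutral, continuous, convex-valued rules. Such a rule is strictly consistent across electorates, indifferent between indistinguishable alternatives, and non-imposing if and only if it is a *bilinear scoring function*. These functions score each pair of alternatives by its two ranks and return the optimal strategies of the resulting symmetric zero-sum game. Scoring rules and Fishburn's maximal lotteries are special cases. We also show that consistency across electorates and Condorcet-consistency characterize maximal lotteries among these rules. No axiom about clones or varying agendas is needed.

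## 1 Introduction

If two electorates make the same choice, their union should make it too. For rules that return sets of alternatives, the consequences of this principle are well understood. Together with symmetry and continuity, it characterizes the scoring rules (Smith, 1973; Young, 1975), and it cannot be combined with Condorcet's principle of electing a pairwise majority winner (Young and Levenglick, 1978).

Brandl, Brandt, and Seedig (2016) showed that lotteries resolve this conflict. *Maximal lotteries*, which go back to Kreweras (1965) and Fishburn (1984), are consistent across electorates and select Condorcet winners. Brandl et al. characterized them using a second axiom, which governs the cloning of alternatives and is applied to arbitrarily large agendas.

This leaves two questions. Which class of rules takes the place of the scoring rules when lotteries are allowed? And are maximal lotteries the only way to reconcile consistency with Condorcet's principle, or one of many ways among which the cloning axiom selects? We answer both for every fixed agenda of at least four alternatives.

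### Summary of Results

A scoring rule assigns a number to each rank. A *bilinear scoring function* assigns a number $s(i,j)=-s(j,i)$ to each pair of ranks. A voter who ranks $x$ in position $i$ and $y$ in position $j$ contributes $s(i,j)$ to the comparison of $x$ with $y$. The function returns the lotteries that lose no comparison in expectation.

Theorem 1 characterizes these functions by neutrality, a form of population-consistency, and two further conditions. One is that some profile yields a sure outcome. The other is that the rule is indifferent between alternatives that the profile does not distinguish, which follows from neutrality for non-probabilistic rules. No axiom mentions majorities, pairwise comparisons, or expected values.

The scoring rules are exactly the non-probabilistic members of the class. Adding the cancellation axiom, which Young (1974) used to characterize Borda's rule, leaves precisely the linear combinations of the score matrices of Borda's rule and maximal lotteries (Corollary 1).

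Theorem 2 states that maximal lotteries are the only neutral probabilistic social choice function that is population-consistent and Condorcet-consistent. It needs none of the additional conditions of Theorem 1. Both theorems fail for three alternatives.

### Relation to Earlier Work

The closest result is the characterization of maximal lotteries by population-consistency, cloning-consistency, and weak Condorcet-consistency (Brandl et al., 2016, Remark 5; Brandl and Brandt, 2026, Theorem 3). It assumes decisiveness and an infinite universe of alternatives. Theorem 2 replaces cloning-consistency by neutrality and drops both assumptions. In exchange, it uses the standard rather than the weak Condorcet condition, and it admits real fractions of voters (see Remark 3).

Bilinear scoring functions maximize a sum of skew-symmetric bilinear utility functions (Fishburn, 1982). Brandl, Brandt, and Hofbauer (2019) studied such mechanisms, taking the utility functions as given. Here they are derived from the axioms. Our indifference axiom is adapted from the *consequentialism* of Brandl and Brandt (2019, 2024).

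Scores for pairs of outcomes also appear in the balance rules of Pivato (2013) and the decision scoring rules of Skowron, Faliszewski, and Slinko (2019). Lederer (2024) gave a common characterization of positional rules and Kemeny's rule when outcomes are rankings.

## 2 Preliminaries

Let $A$ be a set of $m$ alternatives and $\mathcal L(A)$ the set of linear orders on $A$. For a finite set $X$, let $\Delta(X)$ be the set of real-valued probability distributions on $X$. A *profile* is an element $R$ of $\mathcal R=\Delta(\mathcal L(A))$, where $R(\succ)$ is the share of voters with ranking $\succ$. A *lottery* is an element of $\Delta(A)$. We identify an alternative $x$ with the degenerate lottery $e_x$.

A *probabilistic social choice function (PSCF)* is a correspondence $f$ from $\mathcal R$ to $\Delta(A)$ with a closed graph and non-empty convex values. It is *non-probabilistic* if each value has the form $\Delta(X)$ with $X\subseteq A$. Permutations $\pi$ of $A$ act on profiles and lotteries by renaming alternatives, and $f$ is *neutral* if $f(\pi R)=\pi f(R)$ for all $\pi$ and $R$.

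Let $\mathcal M$ be the space of skew-symmetric real $A\times A$ matrices. An alternative $x$ is a *winner* of $M\in\mathcal M$ if $M(x,y)\ge0$ for all $y\neq x$. It is a *strict winner* if all these inequalities are strict. Let

$$\operatorname{Max}(M)=\{p\in\Delta(A): p^TMq\ge0\text{ for all }q\in\Delta(A)\}=\{p\in\Delta(A):Mp\le0\}.$$

This set is non-empty by the minimax theorem.

The *majority margin* $M_R(x,y)$ is the share of voters who prefer $x$ to $y$ minus the share who prefer $y$ to $x$. The maximal lotteries are $\mathit{ML}(R)=\operatorname{Max}(M_R)$. A PSCF is *Condorcet-consistent* if $f(R)=\{x\}$ whenever $x$ is a strict winner of $M_R$.

## 3 Population-consistency and Indifference

A PSCF is *population-consistent* if, for all $R',R''\in\mathcal R$ and $\lambda\in(0,1)$,

$$f(R')\cap f(R'')\subseteq f(\lambda R'+(1-\lambda)R'').$$

The classical axiom also demands equality whenever the left-hand side is non-empty. We call this *strong* population-consistency. Maximal lotteries violate it, but they satisfy the part that concerns sure outcomes.

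A population-consistent PSCF is *strictly population-consistent* if equality holds whenever $f(R')=\{x\}$ and $x\in f(R'')$ for an alternative $x$. That is, if one electorate insists on $x$ and the other accepts $x$, then their union insists on $x$.

The next axiom concerns profiles such as the following, which is unchanged when $a$ and $b$ are swapped.

$$\begin{array}{cc}1/2&1/2\\\hline a&b\\b&a\\c&c\\d&d\end{array}\tag{Example 1}$$

A neutral non-probabilistic rule that accepts $a$ here accepts every lottery on $\{a,b\}$. We ask the same of probabilistic rules. A PSCF satisfies *indifference* if, whenever $R$ is invariant under swapping $x$ and $y$,

$$p\in f(R)\ \text{ and }\ q_z=p_z\text{ for all }z\notin\{x,y\}\quad\text{imply}\quad q\in f(R)$$

for all lotteries $p,q$. Random dictatorship, which returns the top choice of a random voter, violates indifference. In Example 1, it accepts only $\frac12a+\frac12b$.

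Finally, a PSCF is *non-imposing* if $f(R)=\{x\}$ for some profile $R$ and some alternative $x$.

## 4 Characterization of Bilinear Scoring Functions

A *score matrix* is a skew-symmetric real $m\times m$ matrix $s$. It is *admissible* if at least one of its row sums is non-zero. Write $\operatorname{rk}_\succ(x)$ for the position of $x$ in $\succ$, and let

$$\Phi_s(R)(x,y)=\sum_{\succ\in\mathcal L(A)}R(\succ)\,s(\operatorname{rk}_\succ(x),\operatorname{rk}_\succ(y)),\qquad \mathit{ML}_s(R)=\operatorname{Max}(\Phi_s(R)).$$

For admissible $s$, we call $\mathit{ML}_s$ a *bilinear scoring function*. The matrix $s(i,j)=\sigma_i-\sigma_j$ gives the scoring rule with score vector $\sigma$. The matrix $s(i,j)=\operatorname{sgn}(j-i)$ gives $\mathit{ML}$.

For an example in between, let $s(i,j)=\theta\operatorname{sgn}(j-i)+(1-\theta)(j-i)$ with $\theta\in[0,1]$. Suppose that three fifths of the voters have ranking $a\succ b\succ c\succ d$ and the others have $b\succ c\succ d\succ a$. Then $\mathit{ML}_s$ returns the Borda winner $b$ for $\theta<3/4$ and the Condorcet winner $a$ for $\theta>3/4$.

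**Theorem 1.** *Let $m\ge4$. A neutral PSCF $f$ satisfies strict population-consistency, indifference, and non-imposition if and only if $f=\mathit{ML}_s$ for an admissible score matrix $s$. The matrix $s$ is unique up to a positive factor.*

All proofs are in the Appendix. Young's method separates the convex sets of profiles at which different outcomes are chosen. With a continuum of outcomes, this does not suffice, because most of these sets have empty interior.

We therefore proceed in two stages. First, the Borsuk–Ulam theorem shows that the set of profiles at which a given alternative is chosen depends on only $m-1$ linear functionals. These functionals assemble into a matrix $\Phi_s$. Second, we show that the sure outcomes determine all other outcomes. This stage is shared with Theorem 2 and is outlined in Section 5.

Following Young (1974), say that $f$ satisfies *cancellation* if $f(R)=\Delta(A)$ whenever $M_R=0$.

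**Corollary 1.** *Let $f=\mathit{ML}_s$ satisfy the conditions of Theorem 1.*

1. *The following are equivalent: $f$ is non-probabilistic; $f$ is strongly population-consistent; $s(i,j)=\sigma_i-\sigma_j$ for some vector $\sigma$.*
2. *$f$ satisfies cancellation if and only if $s(i,j)=\alpha\operatorname{sgn}(j-i)+\beta(j-i)$ for some $\alpha,\beta\in\mathbb R$.*

The first part contains the Smith–Young theorem for our domain. It also shows that the step from strong to strict population-consistency is what makes room for randomization.

## 5 Characterization of Maximal Lotteries

Under Condorcet-consistency, the sure outcomes are given from the start. Indifference and strictness can then be omitted.

**Theorem 2.** *Let $m\ge4$. A neutral PSCF $f$ satisfies population-consistency and Condorcet-consistency if and only if $f=\mathit{ML}$.*

The proof studies the cone of margin matrices at which a fixed lottery $p$ is returned. Suppose that $p$ is close to uniform. Kakutani's theorem shows that this cone is large, while Condorcet-consistency bounds it from above. Together they force it to be the space of solutions of

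$$\sum_{y\ne x}w_{xy}(p)\,M(x,y)=0\qquad\text{for all }x\in A,$$

for some positive symmetric weights $w_{xy}(p)$.

Convexity of the sets $f(R)$ then yields a functional equation for the weights. Its only solutions are $1$, $p_x+p_y$, and $p_xp_y$, up to a common factor. The solution extends to all lotteries with full support, and the first two candidates fail at the boundary of the simplex. With the third, the equations read $Mp=0$.

## 6 Remarks

**Remark 1 (Independence of axioms).** Each of the following PSCFs satisfies all conditions of Theorem 1 except the one named.

- Random dictatorship violates indifference.
- The constant function $\Delta(A)$ violates non-imposition.
- Returning all lotteries on $\{x:\sum_yM_R(x,y)\ge0\}$ is population-consistent, but not strictly so.
- Fix $a\in A$, and let $\chi(R)$ be the share of even rankings minus the share of odd rankings, relative to a reference ranking. Add $\chi(R)$ to all margins of $a$ against other alternatives before applying $\operatorname{Max}$. This violates neutrality at the uniform distribution on even rankings. It satisfies indifference because $\chi$ vanishes on profiles invariant under a swap.

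For Theorem 2, random dictatorship violates only Condorcet-consistency. The function $\mathit{ML}^3$, which cubes all margins before applying $\operatorname{Max}$, violates only population-consistency. Multiplying the margins by fixed positive symmetric weights that are not all equal violates only neutrality.

**Remark 2 (Number of alternatives).** For $m=3$, $\mathit{ML}^3$ is population-consistent (Brandl et al., 2016, Remark 2) and satisfies the other conditions of both theorems. It returns the same degenerate lotteries as $\mathit{ML}$. These determine the score matrix (see the proof of Theorem 1), so $\mathit{ML}^3$ is not a bilinear scoring function. Hence four alternatives are needed in both theorems.

**Remark 3 (Real-valued profiles).** The fixed point arguments require the axioms to hold on all real-valued profiles, as is natural for weighted voters or a continuum of voters. The theorems apply to rules for finite electorates that extend to this domain while retaining the axioms. We make no claim for rules defined only on rational profiles, so the earlier characterizations are not formally special cases of ours. The choice of model matters: with finite electorates and a weaker continuity condition, the main theorem of Brandl et al. (2016) fails in finite universes (Brandl and Brandt, 2026).

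**Remark 4 (Other ballots).** As in Myerson (1995), rankings can be replaced by any finite set of ballots on which the permutations of $A$ act, such as weak orders or approval sets. Theorem 1 then characterizes the functions $\operatorname{Max}(\sum_bR(b)\,\phi_b)$, where $b\mapsto\phi_b\in\mathcal M$ commutes with permutations and some $\phi_b$ has a non-zero row sum. Two steps of the proof change.

- In Lemma 4, obtain $R^x$ by averaging a ballot whose row $x$ has positive sum over the permutations that fix $x$.
- In Appendix D, subtract from each $v_x$ the average of all $v_y$. This average is invariant, so by indifference and Lemma 3 the subtraction does not affect $F(v_x)$.

# APPENDIX

## A Preliminaries

Throughout, $m\ge4$. A map is *equivariant* if it commutes with all permutations of $A$.

For $t\in\mathbb R^A$, define $\nabla t\in\mathcal M$ by $\nabla t(x,y)=t_x-t_y$, and let $T=\{\nabla t:t\in\mathbb R^A\}$. Note that $\operatorname{Max}(\nabla t)=\Delta(\arg\max t)$.

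*Weights* are positive numbers $w_{xy}=w_{yx}$ for $x\ne y$. Let

$$Z_w=\Big\{M\in\mathcal M:\sum_{y\neq x}w_{xy}M(x,y)=0\text{ for all }x\in A\Big\}.$$

This is the orthogonal complement of $T$ for the inner product $\sum_{x\ne y}w_{xy}M(x,y)N(x,y)$. Hence $\mathcal M=T\oplus Z_w$. For unit weights, this is the familiar decomposition into Borda and cyclic components (Zwicker, 1991).

For distinct $x,y,z$, the *triangle* $\tau^w_{xyz}\in Z_w$ has entries $1/w_{xy}$, $1/w_{yz}$, $1/w_{zx}$ at $(x,y)$, $(y,z)$, $(z,x)$, and it vanishes on all other unordered pairs. We write $\tau_{xyz}$ for unit weights.

**Lemma 1.** *A permutation-invariant subspace of $\mathcal M$ that contains $T$ equals $T$ or $\mathcal M$.*

*Proof.* A matrix lies in $T$ if and only if $M(a,b)+M(b,c)+M(c,a)=0$ for all $a,b,c$. So $T$ and the triangles $\tau_{abc}$ together span $\mathcal M$.

Suppose the subspace contains a matrix $M$ for which this sum is $\gamma\ne0$. Summing $\operatorname{sgn}(\pi)\,\pi M$ over the permutations of $\{a,b,c\}$ gives $2\gamma\,\tau_{abc}$. Entries outside the triangle cancel because each is fixed by a transposition within $\{a,b,c\}$. By invariance, the subspace contains all triangles. ∎

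We use the following standard form of the Borsuk–Ulam theorem.

**Lemma 2.** *Let $S$ be a sphere centered at the origin of an $(n+1)$-dimensional Euclidean space. Let $\Gamma$ be a correspondence from $S$ to $\mathbb R^n$ with compact graph, non-empty convex values, and $\Gamma(-v)=-\Gamma(v)$. Then $0\in\Gamma(v)$ for some $v$.*

*Proof.* Otherwise, for each $v$, some vector has positive inner product with all of $\Gamma(v)$, and the same vector works near $v$. A partition of unity gives a continuous $h:S\to\mathbb R^n$ with $h(v)\cdot y>0$ for all $y\in\Gamma(v)$. Then $h(v)-h(-v)$ is odd and never zero, contrary to the Borsuk–Ulam theorem. ∎

Let $R^\circ$ be the uniform profile, and let $V$ be the space of vectors in $\mathbb R^{\mathcal L(A)}$ with coordinate sum zero. Fix $\rho>0$ such that $R^\circ+v\in\mathcal R$ whenever $v\in V$ has Euclidean norm at most $\rho$. For a PSCF $f$ with $f(R^\circ)=\Delta(A)$, define

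$$F(v)=\bigcup_{\lambda>0:\ R^\circ+\lambda v\in\mathcal R}f(R^\circ+\lambda v),\qquad F_0(v)=f\Big(R^\circ+\rho\frac{v}{\|v\|}\Big),$$

with $F_0(0)=\Delta(A)$. We need both correspondences: $F$ inherits population-consistency, and $F_0$ inherits the closed graph.

**Lemma 3.** *Let $f$ be neutral and population-consistent with $f(R^\circ)=\Delta(A)$.*

1. *$F$ and $F_0$ are equivariant, invariant under positive scaling, and have non-empty convex values. The graph of $F_0$ is closed. Moreover, $F_0(v)\subseteq F(v)$ and $f(R)\subseteq F(R-R^\circ)$.*
2. *$F(v)\cap F(v')\subseteq F(v+v')$.*
3. *If $F(k)=F(-k)=\Delta(A)$, then $F(v+k)=F(v)$ for all $v$.*

*Proof.* Mixing with $R^\circ$ shows that $f(R^\circ+\lambda v)$ can only grow as $\lambda$ decreases. So the union defining $F(v)$ is nested and hence convex. The rest of the first part is immediate.

If $p\in F(v)\cap F(v')$, then $p$ is returned at $R^\circ+2\lambda v$ and $R^\circ+2\lambda v'$ for small $\lambda$, and therefore at their midpoint. This proves the second part, which implies the third. ∎

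## B Bilinear Scoring Functions

**Lemma 4.** *Let $s$ be admissible. Then $\mathit{ML}_s$ is a neutral PSCF that satisfies strict population-consistency, indifference, and non-imposition. Moreover, there is $\delta>0$ such that, for every $c\in\Delta(A)$, some profile $R^c$ has $\Phi_s(R^c)=\delta\nabla c$.*

*Proof.* The map $\Phi_s$ is linear and equivariant, and the condition $Mp\le0$ is linear in each of $M$ and $p$. So $\mathit{ML}_s$ is a neutral, population-consistent PSCF.

If $R$ is invariant under swapping $x$ and $y$, then columns $x$ and $y$ of $\Phi_s(R)$ are equal. This gives indifference.

Clearly $x\in\operatorname{Max}(M)$ if and only if $x$ is a winner of $M$. Strictness follows once we show that $\operatorname{Max}(M)=\{x\}$ if and only if $x$ is a strict winner. If $x$ is a strict winner, then $(Mp)_x\le0$ forces $p=x$. Now suppose that $x$ is a winner and $Y=\{y\ne x:M(x,y)=0\}$ is non-empty. Take $q\in\operatorname{Max}(M|_{Y\times Y})$. Then $(1-\varepsilon)x+\varepsilon q\in\operatorname{Max}(M)$ for small $\varepsilon>0$.

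The row sums of $s$ add up to zero, so some row $i$ has a positive sum, say $(m-1)\delta$. Let $R^x$ be uniform on the rankings that place $x$ in position $i$. Then $\Phi_s(R^x)=\delta\nabla e_x$, which gives non-imposition. Finally, take $R^c=\sum_xc_xR^x$. ∎

The next lemma shows that it suffices to prove one inclusion.

**Lemma 5.** *If $s$ is admissible and $f$ is a PSCF with $f\subseteq\mathit{ML}_s$, then $f=\mathit{ML}_s$.*

*Proof.* Let $q\in\mathit{ML}_s(R)$ and $c\in\Delta(A)$. For $\varepsilon\in(0,1)$, choose $p^\varepsilon\in f((1-\varepsilon)R+\varepsilon R^c)$. Then

$$0\le(1-\varepsilon)\,(p^\varepsilon)^T\Phi_s(R)\,q+\varepsilon\delta\,(c\cdot p^\varepsilon-c\cdot q).$$

The first term is at most zero, so $c\cdot p^\varepsilon\ge c\cdot q$. A limit point as $\varepsilon\to0$ is a lottery $p\in f(R)$ with $c\cdot p\ge c\cdot q$.

Every linear functional on $\Delta(A)$ is given by some $c\in\Delta(A)$, up to an additive constant and a positive factor. So $q$ cannot be strictly separated from the compact convex set $f(R)$, and $q\in f(R)$. ∎

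## C From Sure Outcomes to Lotteries

In this section, $f$ is a neutral, population-consistent PSCF with $f(R^\circ)=\Delta(A)$. We also assume that $\Phi:V\to\mathcal M$ is a surjective equivariant linear map such that

$$F(v)=\{x\}\quad\text{whenever $x$ is a strict winner of }\Phi(v).\tag{1}$$

The goal is to show that $F(v)\subseteq\operatorname{Max}(\Phi(v))$ for all $v$.

If $x$ is a winner of $\Phi(v)$, then by surjectivity $v$ is a limit of vectors for which $x$ is a strict winner. Hence $x\in F_0(v)$. In particular, $F=\Delta(A)$ on $\ker\Phi$. By Lemma 3, $F(v)$ depends only on $\Phi(v)$.

Let $\iota:\mathcal M\to V$ be the inverse of the restriction of $\Phi$ to $(\ker\Phi)^\perp$. This map is equivariant. Put $G=F\circ\iota$ and $G_0=F_0\circ\iota$, and let

$$C(p)=\{M:p\in G(M)\},\qquad C_0(p)=\{M:p\in G_0(M)\}.$$

We will use the following facts.

- $C(p)$ is a convex cone containing $C_0(p)$.
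- $G$ and $G_0$ are equivariant and scale-invariant with non-empty convex values, and $G_0$ has a closed graph.
- $G_0(M)$ contains every winner of $M$, and $G(M)=\{x\}$ if $x$ is a strict winner.

### C.1 The Cone of a Lottery

If $p\ne x$, then $C(p)$ is disjoint from the open cone of matrices with strict winner $x$. A separating functional is non-negative on this open cone, so it is a non-negative combination of the entries of row $x$. Hence there is $q\in\Delta(A\setminus\{x\})$ with

$$\sum_{y\ne x}q_yM(x,y)\le0\quad\text{for all }M\in C(p).\tag{2}$$

If $p$ is non-degenerate, there is such a $q$ for every $x$. These vectors form the rows of a stochastic matrix $Q$ with zero diagonal, which we call a *certificate* for $p$.

For weights $w$, let $Q^w$ be the stochastic matrix with zero diagonal and $Q^w(x,y)=w_{xy}/\sum_{z\ne x}w_{xz}$.

**Lemma 6.** *Let $Q$ be a stochastic matrix with zero diagonal such that $\sum_yQ(x,y)M(x,y)\le0$ for all $x$ and all $M\in Z_w$. Then $Q=Q^w$. Moreover, if $p$ is non-degenerate and $Z_w\subseteq C(p)$, then $C(p)=Z_w$.*

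*Proof.* Applying the inequality to $\pm\tau^w_{xyz}$ gives $Q(x,y)/w_{xy}=Q(x,z)/w_{xz}$. So $Q=Q^w$.

For the second statement, any certificate for $p$ must be $Q^w$. Every $M\in C(p)$ therefore satisfies $\sum_yw_{xy}M(x,y)\le0$ for all $x$. The left-hand sides add up to zero by skew-symmetry, so all of them vanish. ∎

The next lemma bounds the cone from below.

**Lemma 7.** *Let $p$ have full support and $C_0(p)\cap T=\{0\}$. Then for every $M\in\mathcal M$ there is $t$ with $M+\nabla t\in C_0(p)$.*

*Proof.* For $k\in\mathbb N$, apply Kakutani's theorem to the correspondence

$$(c,q)\ \mapsto\ \Delta\big(\arg\max_x q_x/p_x\big)\times G_0(M-k\nabla c)$$

on $\Delta(A)\times\Delta(A)$. Let $(c^k,q^k)$ be a fixed point. If some $c^k$ has full support, then $q^k=p$ and we are done.

Otherwise, pass to a limit point $(c,q)$. Then $c$ does not have full support, so $\nabla c\ne0$. Scale invariance and the closed graph give $q\in G_0(-\nabla c)$. Also, every $x$ with $c_x>0$ attains $\mu=\max_yq_y/p_y\ge1$.

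The vector $p-q/\mu$ is therefore non-negative and vanishes on the support of $c$. So $p$ is a convex combination of $q$ and alternatives $x$ with $c_x=0$. These alternatives are winners of $-\nabla c$. Hence $p\in G_0(-\nabla c)$, contradicting $C_0(p)\cap T=\{0\}$. ∎

Call a lottery $p$ *regular* if it has full support and $Z_w\subseteq C_0(p)$ for some weights $w=w(p)$. In this case, Lemma 6 shows that $C_0(p)=C(p)=Z_w$ and that $Q^w$ is the only certificate. Thus $w(p)$ is unique up to a positive factor.

**Lemma 8.** *The set of regular lotteries is open in $\Delta(A)$ and contains the uniform lottery $u$. On this set, the ratios of the weights are continuous.*

*Proof.* We first establish a criterion: a lottery $p$ with full support is regular if $C_0(p)\cap T=\{0\}$ and $p$ has a certificate $Q$ whose off-diagonal entries are all positive.

Let $\mu$ be the stationary distribution of $Q$, which is positive. Put $w_{xy}=\mu_xQ(x,y)$ and $\psi(M)=\sum_{x\ne y}w_{xy}M(x,y)$. The functional $\psi$ is non-positive on $C_0(p)$, and it vanishes on $T$ by stationarity. By Lemma 7, $\psi\le0$ on all of $\mathcal M$. So $\psi=0$, which means that $w$ is symmetric.

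The certificate inequalities, weighted by $\mu$, add up to $\psi$. They are therefore equalities, and $C(p)\subseteq Z_w$. For $M\in Z_w$, Lemma 7 gives $M+\nabla t\in C_0(p)\subseteq Z_w$, which forces $\nabla t=0$. Hence $Z_w\subseteq C_0(p)$, and the criterion is proved.

Now consider $u$. The cone $C(u)$ is invariant under permutations. Suppose it contains $\nabla t\ne0$, and let $x$ maximize $t$. Averaging $\nabla t$ over the permutations that fix $x$ gives a matrix in $C(u)$ with strict winner $x$, a contradiction. Averaging a certificate for $u$ over all permutations gives a certificate with equal off-diagonal entries. So $u$ is regular.

Finally, let $p$ be regular with weights $w$, and let $p^k\to p$. For large $k$, the lottery $p^k$ has full support and $C_0(p^k)\cap T=\{0\}$. Otherwise, a limit of unit vectors would be a non-zero element of $C_0(p)\cap T$.

Given $M\in Z_w$, Lemma 7 provides $M+\nabla t^k\in C_0(p^k)$. The sequence $\nabla t^k$ is bounded, since otherwise normalizing would again give a non-zero element of $C_0(p)\cap T$. Each of its limit points lies in $Z_w\cap T$, so $\nabla t^k\to0$.

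Choose a certificate $Q^k$ for each $p^k$. By the previous paragraph, every limit point of $(Q^k)$ satisfies the hypothesis of Lemma 6. Hence $Q^k\to Q^w$. For large $k$, the off-diagonal entries of $Q^k$ are positive, and the criterion shows that $p^k$ is regular. The convergence of the certificates also gives the claimed continuity. ∎

### C.2 The Weights

We now identify each positive vector in $\mathbb R^A$ with the lottery obtained by normalizing it. The next lemma is the step that fails for three alternatives.

**Lemma 9.** *Let $\lambda>1$, and suppose that every $p\in[1,\lambda]^A$ is regular. Then one of the three functions*

$$H(\alpha,\beta)=1,\qquad H(\alpha,\beta)=\alpha+\beta,\qquad H(\alpha,\beta)=\alpha\beta$$

*has the property that every $p\in[1,\lambda]^A$ has weights $w_{xy}(p)=H(p_x,p_y)$.*

*Proof.* Fix distinct alternatives $a,b,c,d$.

*Step 1: The ratio $w_{xy}/w_{xz}$ depends only on $(p_x,p_y,p_z)$.* Let $p'$ arise from $p$ by increasing the coordinate of an alternative $x'\notin\{x,y,z\}$. As a lottery, $p'$ is a convex combination of $p$ and $x'$. For $\tau=\tau^{w(p)}_{xyz}$, the set $G(\tau)$ contains $p$. It also contains $x'$, which is a winner of $\tau$. So $p'\in G(\tau)$, that is, $\tau\in Z_{w(p')}$. The equation for row $x$ says that the ratio is the same at $p$ and $p'$.

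By neutrality, there is a single function $g$ with $w_{xy}/w_{xz}=g(p_x,p_y,p_z)$ for all distinct $x,y,z$.

*Step 2: The weights have the form $H(p_x,p_y)$.* Evaluate $w_{ab}/w_{ac}=(w_{ab}/w_{ad})/(w_{ac}/w_{ad})$ at a vector with $p_d=1$. This gives

$$g(\alpha,\beta,\gamma)=g(\alpha,\beta,1)/g(\alpha,\gamma,1).$$

Define $H(\alpha,\beta)$ as the value of $w_{ab}/w_{cd}$ at the vector with $p_a=\alpha$, $p_b=\beta$, and all other coordinates equal to $1$. The function $H$ is positive and continuous, and it is symmetric by neutrality. Moreover,

$$H(\alpha,\beta)=\frac{w_{ab}}{w_{ad}}\cdot\frac{w_{da}}{w_{dc}}=g(\alpha,\beta,1)\,g(1,\alpha,1).$$

Therefore $g(\alpha,\beta,\gamma)=H(\alpha,\beta)/H(\alpha,\gamma)$. So $w_{xy}(p)/H(p_x,p_y)$ agrees on any two pairs that share an alternative, and hence on all pairs.

*Step 3: $H$ is affine in each argument.* Let $p$ have coordinates $\alpha,\beta,\gamma,\gamma$ at $a,b,c,d$ and $1$ elsewhere. Let $p'$ arise from $p$ by swapping $a$ and $b$. Define $M\in\mathcal M$ by

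$$M(a,c)=M(b,c)=1,\qquad M(a,d)=M(b,d)=-1,\qquad M(c,d)=\frac{H(\alpha,\gamma)+H(\beta,\gamma)}{H(\gamma,\gamma)},$$

with zeros on all other pairs. Checking the four non-zero rows shows that $M\in Z_{w(p)}\cap Z_{w(p')}$. Since $p$ and $p'$ have the same coordinate sum and $G(M)$ is convex, also $M\in Z_{w((p+p')/2)}$. Its equation for row $c$ reads

$$2H\Big(\frac{\alpha+\beta}2,\gamma\Big)=H(\alpha,\gamma)+H(\beta,\gamma).$$

By continuity, $H(\cdot,\gamma)$ is affine. By symmetry, $H(\alpha,\beta)=h_0+h_1(\alpha+\beta)+h_2\alpha\beta$ for some constants $h_0,h_1,h_2$.

*Step 4: Only one coefficient is non-zero.* Fix $\kappa\in(1,\lambda)$ and let $\alpha,\beta\in[1,\lambda/\kappa]$. The vector $(\alpha,\beta,1,\dots,1)$ and its multiple by $\kappa$ represent the same lottery. Comparing $w_{ab}/w_{cd}$ at both gives $H(\kappa\alpha,\kappa\beta)=H(\kappa,\kappa)H(\alpha,\beta)$. Hence $\kappa^ih_i=H(\kappa,\kappa)h_i$ for $i=0,1,2$. So exactly one $h_i$ is non-zero, and we may rescale it to $1$. ∎

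**Lemma 10.** *Every lottery $p$ with full support is regular with weights $p_xp_y$.*

*Proof.* We use the following observation twice. Suppose that $p^k\to p$, that $Z_{w^k}\subseteq C_0(p^k)$, and that $w^k$ converges to positive weights $w$. Then $Z_w\subseteq C_0(p)$. Indeed, each $M\in Z_w$ is the limit of the matrices in $Z_{w^k}$ with entries $M(x,y)w_{xy}/w^k_{xy}$.

Let $\Lambda$ be the set of $\lambda>1$ for which all of $[1,\lambda]^A$ is regular. By Lemma 8 and compactness, $\Lambda$ is a non-empty open interval with left endpoint $1$. The cubes are nested, so Lemma 9 gives the same $H$ for all $\lambda\in\Lambda$. If $\sup\Lambda$ were finite, the observation would show that it belongs to $\Lambda$, contradicting openness. Hence every lottery with full support is regular with weights $H(p_x,p_y)$.

Suppose that $H$ is $1$ or $\alpha+\beta$. Let $p$ be uniform on $A\setminus\{z\}$. The numbers $w_{xy}=H(p_x,p_y)$ are still positive. By the observation and Lemma 6, $C(p)=Z_w$. But every $x\ne z$ is a winner of $-\nabla e_z$, so $-\nabla e_z\in C(p)$. This contradicts $Z_w\cap T=\{0\}$. ∎

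**Lemma 11.** *$F(v)\subseteq\operatorname{Max}(\Phi(v))$ for all $v\in V$.*

*Proof.* For a lottery $p$ and distinct $x,y,z$, let $N\in\mathcal M$ have entries $p_z,p_x,p_y$ at $(x,y),(y,z),(z,x)$ and vanish on all other pairs. If $p$ has full support, then $\pm N\in C_0(p)$ by Lemma 10. Since $G_0$ has a closed graph, this holds for every $p$.

Let $M\in C(p)$ and $x\in A$. If $p=x$, then $(Mp)_x=0$. Otherwise, take $q$ as in (2). Applying (2) to $\pm N$ gives $q_yp_z=q_zp_y$ for all $y,z\ne x$. So $q$ is a positive multiple of $(p_y)_{y\ne x}$, and (2) gives $(Mp)_x\le0$.

Thus $G(M)\subseteq\operatorname{Max}(M)$ for all $M$. The claim follows because $F(v)=G(\Phi(v))$. ∎

## D Constructing the Score Matrix

In this section, $f$ is a neutral PSCF that satisfies strict population-consistency, indifference, and non-imposition.

By indifference, all probability in a lottery from $f(R^\circ)$ can be moved to any one alternative. By convexity, $f(R^\circ)=\Delta(A)$, so Lemma 3 applies. The correspondence $F$ inherits indifference. Applying strictness to $R^\circ+2\lambda v$ and $R^\circ+2\lambda v'$ for all small $\lambda$ shows that

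$$F(v)=\{x\}\ \text{ and }\ x\in F(v')\quad\text{imply}\quad F(v+v')=\{x\}.\tag{3}$$

Choose $R$ and $x$ with $f(R)=\{x\}$. Mixing with $R^\circ$ and using strictness gives $F(R-R^\circ)=\{x\}$. Let $v_x$ be the sum of $\pi(R-R^\circ)$ over all permutations $\pi$ that fix $x$. For $y\in A$, let $v_y=\pi v_x$, where $\pi$ is any permutation with $\pi(x)=y$. By (3) and neutrality, $F(v_y)=\{y\}$ for every $y$.

The vector $\sum_yv_y$ is invariant under all permutations. It is therefore constant on $\mathcal L(A)$, and hence zero. Define the equivariant linear map $J:\mathbb R^A\to V$ by $J(t)=\sum_yt_yv_y$.

We first show that $F$ behaves like a scoring rule on the image of $J$.

**Lemma 12.** *$F(J(t))=\Delta(\arg\max t)$ for all $t\in\mathbb R^A$.*

*Proof.* We begin by showing that $\Delta(A\setminus\{z\})\subseteq F(-v_z)$. Take $q\in F(-v_z)$. By indifference, $F(-v_z)$ contains every lottery $p$ with $p_z=q_z$. It remains to show that $q_z=0$.

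Fix $x\ne z$. The union of the sets $F_0(\alpha v_x+(1-\alpha)v_z)$ over $\alpha\in[0,1]$ is connected, because $F_0$ is upper hemi-continuous with non-empty convex values. It contains both $x$ and $z$. So for some $\alpha$ there is $p\in F(\alpha v_x+(1-\alpha)v_z)$ with $p_z=q_z$. This lottery also lies in $F(-v_z)$.

If $\alpha=0$, then $p=z$, and (3) gives $F(0)=\{z\}$, which is false. So $\alpha>0$, and Lemma 3 gives $p\in F(\alpha v_x)=\{x\}$. Hence $q_z=0$.

Now let $X=\arg\max t$. Since $J(t)=\sum_z(\max t-t_z)(-v_z)$, we have $\Delta(X)\subseteq F(J(t))$.

If $X=\{x\}$, then $x$ also maximizes $t-\varepsilon e_x$ for small $\varepsilon>0$. Adding $\varepsilon v_x$ and using (3) gives $F(J(t))=\{x\}$.

In general, let $p\in F(J(t))$ and $x\in X$. Obtain $p'$ from $p$ by moving all probability on $X$ to $x$. By indifference, $p'\in F(J(t))$. Also, $p'\in F(-v_y)$ for each $y\in X\setminus\{x\}$. Hence

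$$p'\in F\Big(J\Big(t-\sum_{y\in X\setminus\{x\}}e_y\Big)\Big)=\{x\}.$$

So $p\in\Delta(X)$. ∎

In particular, $J(t)=0$ only for constant $t$, and $J(\mathbb R^A)$ has dimension $m-1$. Let

$$L_x=\{v\in V:x\in F(v)\cap F(-v)\}.$$

By Lemma 3, this is a linear subspace.

**Lemma 13.** *$V=L_x\oplus J(\mathbb R^A)$ for every $x\in A$.*

*Proof.* If $J(t)\in L_x$, then $x$ both maximizes and minimizes $t$ by Lemma 12, so $J(t)=0$. It remains to show that $L_x$ has codimension at most $m-1$. Equivalently, every $m$-dimensional subspace $Y$ of $V$ must contain a non-zero element of $L_x$.

Let $S$ be the sphere of radius $\rho/2$ in $Y$. For small $\varepsilon>0$ and $v\in S$, consider the Minkowski difference

$$\Gamma(v)=f(R^\circ+v+\varepsilon v_x)-f(R^\circ-v+\varepsilon v_x).$$

It lies in the $(m-1)$-dimensional space of vectors in $\mathbb R^A$ with coordinate sum zero, and $\Gamma$ satisfies the hypotheses of Lemma 2. So there are $v^\varepsilon\in S$ and a lottery $p$ that is returned at both profiles $R^\circ\pm v^\varepsilon+\varepsilon v_x$.

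By population-consistency, $p\in f(R^\circ+\varepsilon v_x)=\{x\}$. Let $v\in S$ be a limit point of $v^\varepsilon$ as $\varepsilon\to0$. Then $x$ is returned at both $R^\circ+v$ and $R^\circ-v$, so $v\in L_x$. ∎

The final lemma uses a separation argument in the style of Young (1975).

**Lemma 14.** *There is an equivariant linear map $\Phi:V\to\mathcal M$ such that $\Phi(J(t))=\nabla t$ for all $t$, property (1) holds, and $x\in F(v)$ if and only if $x$ is a winner of $\Phi(v)$.*

*Proof.* By Lemma 13, we can define linear functionals $\varphi_{xy}$ on $V$ by

$$\varphi_{xy}(\ell+J(t))=t_x-t_y\qquad\text{for }\ell\in L_x,\ t\in\mathbb R^A.$$

They satisfy $\varphi_{\pi(x)\pi(y)}(\pi v)=\varphi_{xy}(v)$. By Lemmas 3 and 12, $x\in F(v)$ if and only if $\varphi_{xy}(v)\ge0$ for all $y$. By Lemma 12 and (3), $F(v)=\{x\}$ on the non-empty open cone

$$O_x=\{v:\varphi_{xy}(v)>0\text{ for all }y\ne x\}.$$

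It remains to show that $\varphi_{xy}=-\varphi_{yx}$. For $x\ne y$, the cones $O_x$ and $O_y$ are disjoint. Separating them and applying Farkas' lemma gives a non-zero functional

$$\sum_{z\ne x}\alpha_z\varphi_{xz}=-\sum_{z\ne y}\beta_z\varphi_{yz}\qquad\text{with all }\alpha_z,\beta_z\ge0.$$

Evaluating at $v_z$ for $z\notin\{x,y\}$ gives $-\alpha_z=\beta_z$, so both are zero. Evaluating at $v_x$ then gives $\alpha_y=\beta_x$, and this number is positive. Hence $\varphi_{xy}=-\varphi_{yx}$. Set $\Phi(v)(x,y)=\varphi_{xy}(v)$. ∎

## E Proofs of the Main Results

We extend $R\mapsto M_R$ and $R\mapsto\Phi_s(R)$ linearly to $\mathbb R^{\mathcal L(A)}$. Both maps vanish at $R^\circ$.

**Proof of Theorem 1.** Lemma 4 shows that bilinear scoring functions satisfy the axioms.

Conversely, let $f$ satisfy the axioms and take $\Phi$ from Lemma 14. By Lemma 1, its image is $T$ or $\mathcal M$.

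- If the image is $\mathcal M$, then Lemma 11 gives $F(v)\subseteq\operatorname{Max}(\Phi(v))$.
- If the image is $T$, write $\Phi(v)=\nabla t$, so that $v-J(t)\in\ker\Phi$. By Lemma 14, $F=\Delta(A)$ on $\ker\Phi$. Lemmas 3 and 12 give $F(v)=F(J(t))=\operatorname{Max}(\Phi(v))$.

In both cases, $f(R)\subseteq\operatorname{Max}(\Phi(R-R^\circ))$ for every profile $R$.

Let $R^1$ be the profile in which all voters have the ranking $x_1\succ\dots\succ x_m$, and put $s(i,j)=\Phi(R^1-R^\circ)(x_i,x_j)$. By equivariance and linearity, $\Phi(R-R^\circ)=\Phi_s(R)$ for all $R$. If all row sums of $s$ were zero, the same would hold for every matrix in the image of $\Phi$. This image contains $T$, so $s$ is admissible. Lemma 5 now gives $f=\mathit{ML}_s$.

For uniqueness, fix $x$ and an admissible $s$ with $f=\mathit{ML}_s$. The profiles at which $x$ is returned determine the cone $\{v\in V:\Phi_s(v)(x,y)\ge0\text{ for all }y\ne x\}$. By Lemma 4, $T\subseteq\Phi_s(V)$, so its $m-1$ defining functionals are linearly independent. They are therefore determined up to order and positive factors. Among them, $\Phi_s(\cdot)(x,y)$ is the only one that changes sign when $x$ and $y$ are swapped. This functional is thus determined up to a positive factor, and it determines $s$. ∎

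**Proof of Theorem 2.** By Lemma 4 and its proof, $\mathit{ML}$ satisfies the axioms.

Conversely, let $f$ satisfy them. Every $x$ is a strict Condorcet winner at profiles arbitrarily close to $R^\circ$. The closed graph and convexity give $f(R^\circ)=\Delta(A)$.

Let $\Phi(v)=M_v$. This map is equivariant. It is surjective because swapping two adjacent alternatives in a ranking changes only their margin. Condorcet-consistency gives (1). By Lemmas 3 and 11, $f\subseteq\mathit{ML}$, and Lemma 5 gives equality. ∎

**Proof of Corollary 1.** For the first part, $\Phi_s(V)$ is $T$ or $\mathcal M$ by Lemmas 1 and 4. It is $T$ exactly when $s(i,j)=\sigma_i-\sigma_j$ for some $\sigma$. In that case $f$ is a scoring rule, which is non-probabilistic and strongly population-consistent.

Otherwise, let $W=\nabla(e_a+e_b+e_c)$. For small $\varepsilon>0$, there are profiles $R^+$ and $R^-$ with $\Phi_s(R^\pm)=\varepsilon(W\pm\tau_{abc})$. Both yield only the uniform lottery on $\{a,b,c\}$, while their midpoint yields $\Delta(\{a,b,c\})$. So $f$ has neither property.

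For the second part, note that $f(R)=\Delta(A)$ if and only if $\Phi_s(R)=0$. Cancellation therefore holds if and only if $\Phi_s(v)$ is a linear function of $M_v$ on $V$. This is true for the stated matrices, since $\operatorname{rk}_\succ(y)-\operatorname{rk}_\succ(x)$ is half the difference between the sums of rows $x$ and $y$ of the margin matrix of $\succ$.

Conversely, assume cancellation. Swapping $a$ and $b$ in positions $i$ and $i+1$ of a ranking must change $\Phi_s$ by a matrix that depends neither on $i$ nor on the order of the other alternatives. So $s(i,i+1)$ is a constant $\gamma$, and $s(i,k)-s(i+1,k)$ is a constant $\beta$ for $k\notin\{i,i+1\}$. Hence $s(i,j)=(\gamma-\beta)+\beta(j-i)$ for $i<j$, as required. ∎
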